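\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathcal{E}_f}
\newcommand{\Crit}{\mathcal{C}}
\newcommand{\hM}{\widehat{M}}

\begin{document}

\title[Schmidt's Game and Critical Points]{Schmidt's Game and One-Dimensional Maps with Critical Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be any $C^2$ interval map with non-flat critical points. We determine the targets $y$ for which the points whose orbits stay away from $y$ form an absolute winning set. The only exceptions are the attracting periodic points and the points of uniformly perfect minimal sets, and there are finitely many such sets. In particular, the points with nondense orbit always form an absolute winning set. Earlier results required some form of expansion; we assume none. The same classification holds for rational maps with shrinking pullbacks. Logistic maps that are not infinitely renormalizable have no uniformly perfect minimal sets. For every critical order greater than two, however, there is a nonrenormalizable unimodal map for which the orbits avoiding the critical point are not even winning for Schmidt's game.
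\end{abstract}

\maketitle

\section{Introduction and statement of results} \label{sec:intro}

Given a self-map $f$ of a compact metric space $M$ and a target $y$, consider the exceptional set
\[
\E(y) := \big\{ x \in M \colon y \notin \overline{\{ f^n x \}_{n \geq 0}} \big\}.
\]
If typical orbits are dense, this set is negligible in measure. It may still be winning for Schmidt's game \cite{Sch}, or even absolute winning in the sense of McMullen \cite{Mc}. On an interval the latter property gives full Hausdorff dimension, and it survives countable intersections and quasisymmetric changes of coordinates (see \S\ref{sec:Schmidt}). Winning exceptional sets are known for toral endomorphisms \cite{Dan,BFK}, expanding circle maps \cite{Ts}, piecewise expanding interval maps \cite{HY}, and conformal expanding maps \cite{Wu}. Duvall went beyond uniform expansion by treating maps of Manneville--Pomeau type, first with the neutral fixed point as target \cite{Du1} and later with arbitrary targets \cite{Du2}. Critical points were recently admitted by Ji \cite{Ji}, who proved that every $\E(y)$ is absolute winning for rational maps without neutral cycles that are backward contracting and expanding away from critical points. Ji also gives an analogous result for interval maps.

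Each of these results assumes some form of expansion. Here we remove that assumption for smooth interval maps, and we find that a new obstruction appears. Throughout, $f \colon M \to M$ is of one of the following two kinds.
\begin{enumerate}
\item[(I)] $M = [0,1]$ and $f$ is a $C^2$ map with finitely many critical points, all \emph{non-flat}. That is, near a critical point $c$ we have $f(x) = f(c) \pm |\phi(x)|^{\ell}$, where $\ell \geq 2$ is the \emph{order} of $c$, $\phi$ is a $C^2$ diffeomorphism with $\phi(c)=0$, and the sign may depend on the side of $c$.
\item[(R)] $M$ is the Julia set of a rational map $f$ of degree at least two with \emph{shrinking pullbacks}. That is, for some $r_* > 0$ the spherical diameters of the components of $f^{-n}(B(z,r_*))$ tend to zero as $n \to \infty$, uniformly in $z \in M$.
\end{enumerate}
In case (I) nothing is assumed about critical orbits, periodic orbits, transitivity, or the Schwarzian derivative. Case (R) includes the rational maps considered by Ji (see \cite{RLS}) and all topological Collet--Eckmann maps (see \cite{PRLS}).

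A periodic point of an interval map is \emph{attracting} if its orbit attracts a one-sided neighborhood of the point in $M$. In case (R) no point of $M$ is attracting. A nonempty compact set $\Omega$ with $f(\Omega) \subset \Omega$ is \emph{minimal} if every orbit in $\Omega$ is dense in $\Omega$. A compact set $\Omega$ with more than one point is \emph{uniformly perfect} if there is $\kappa \in (0,1)$ such that for all $p \in \Omega$ and $0 < r < \operatorname{diam} \Omega$, some $p' \in \Omega$ satisfies $\kappa r \leq \dist(p,p') \leq r$. The following classification, whose proof is completed in \S\ref{sec:main}, is our main result.

\begin{thm} \label{thm:main}
Let $f$ satisfy \textup{(I)} or \textup{(R)}, and let $y \in M$. Then $\E(y)$ is absolute winning if and only if $y$ is neither an attracting periodic point nor a point of a uniformly perfect minimal set.

Every uniformly perfect minimal set is a Cantor set containing a critical point. Hence there are at most as many such sets as critical points.
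\end{thm}

An interval map has at most countably many attracting periodic points, and a Julia set contains periodic points. So some target always satisfies the condition of Theorem \ref{thm:main}, and we obtain the following.

\begin{cor} \label{cor:nondense}
For every $f$ satisfying \textup{(I)} or \textup{(R)}, the set of points whose forward orbit is not dense in $M$ is absolute winning.
\end{cor}

The standard examples are the unimodal maps, and for these the order of the critical point matters. The next two theorems are proved in \S\ref{sec:main} and \S\ref{sec:Fib}.

\begin{thm} \label{thm:logistic}
Let $f(x) = ax(1-x)$ with $0 < a \leq 4$, and suppose that $f$ is not infinitely renormalizable. Then $\E(y)$ is absolute winning for every $y \in [0,1]$ that is not an attracting periodic point.
\end{thm}

\begin{thm} \label{thm:Fib}
Let $\ell > 2$, and let $f(x) = 1 - a|x|^\ell$ be a Fibonacci map of $[-1,1]$; in particular $f$ is nonrenormalizable. Then $\E(0)$ is not winning for Schmidt's game. Neither is the set
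\[
\mathcal{S}_f := \Big\{ x \colon \liminf_{n \to \infty} \tfrac1n \log |(f^n)'(x)| > 0 \Big\}
\]
of points with positive lower Lyapunov exponent.
\end{thm}

Duvall \cite{Du1} showed that $\mathcal{S}_f$ is strong winning for maps of Manneville--Pomeau type. If $f$ satisfies (I) and all its periodic points are repelling, then $\mathcal{S}_f$ contains the intersection of the sets $\E(c)$ over the critical points $c$, by Ma\~n\'e's theorem (Theorem \ref{thm:classical}(d)). This gives the following.

\begin{cor} \label{cor:Lyap}
Let $f$ satisfy \textup{(I)} and have only repelling periodic points. If $f$ has no uniformly perfect minimal set, then $\mathcal{S}_f$ is absolute winning. This applies to every logistic map with only repelling periodic points that is not infinitely renormalizable.
\end{cor}

\begin{remark}
The winning property of $\mathcal{S}_f$ is independent of its Lebesgue measure. Corollary \ref{cor:Lyap} covers Johnson's logistic maps \cite{Jo}, for which $\mathcal{S}_f$ is null \cite{Ke}. For $\ell$ slightly larger than two, the set $\mathcal{S}_f$ in Theorem \ref{thm:Fib} has full measure \cite{KN,Ke}.
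\end{remark}

\begin{remark}
We do not decide whether $\E(y)$ fails to be winning in Schmidt's original sense for \emph{every} $y$ in a uniformly perfect minimal set. Rational maps without shrinking pullbacks are not treated here.
\end{remark}

\section{Method of proof}

For a general $f$ in (I) there is no induced expanding map to work with, no rate at which pullbacks shrink, and no restriction on critical recurrence. We use the fact that Alice may choose the neighborhood of $y$ that she avoids \emph{after} seeing the parameter of the game and Bob's first move. She therefore needs good geometry at one scale only. In \S\ref{sec:couples} we show that it suffices to find a small domain $T$ and a set $V$ deep inside it, such that $\partial V$ never returns to $T$ and $V$ contains the first visit of each critical orbit to $T$. Alice then avoids all of $V$. Along the orbits that matter, a pullback of $T$ meets each critical point at most once.

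In \S\ref{sec:nonminimal} we construct such pairs around every nonrecurrent point, and deduce the following by topological arguments.

\begin{thm} \label{thm:nonminimal}
If $y \in M$ is not an attracting periodic point and does not lie in an infinite minimal set, then $\E(y)$ is absolute winning.
\end{thm}

If an infinite minimal set is not uniformly perfect, then a piece of it is separated from the rest by a wide gap. In \S\ref{sec:minimal} we use this gap as Koebe space. The critical points outside the minimal set that accumulate on it are avoided separately, using Theorem \ref{thm:nonminimal}.

\begin{thm} \label{thm:minimal}
Let $\Omega \subset M$ be an infinite minimal set.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\Omega$ contains no critical point, then it is not uniformly perfect.
\item If $\Omega$ is not uniformly perfect, then $\E(y)$ is absolute winning for all $y \in \Omega$.
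\end{enumerate}
\end{thm}

Several of our tools come from earlier work. Nice intervals are due to Martens \cite{Mar}. The pairs $(T,V)$ are a variant of the nice couples of Rivera-Letelier and Przytycki \cite{RL,PRL}, and Lemma \ref{lem:growth} follows the construction of nice sets in \cite{RL}. Ji \cite{Ji} brought nice couples into the absolute game, obtaining them around the critical set from backward contraction. The device of first restricting to orbits that keep a fixed distance from critical points also appears there. Lemma \ref{lem:shield} is a qualitative relative of the macroscopic Koebe principle of van Strien and Vargas \cite{SV}.

\section{Schmidt's Game} \label{sec:Schmidt}

In \emph{Schmidt's game} on an interval, with parameters $\alpha, \beta \in (0,1)$, Bob and Alice take turns choosing closed intervals $B_1 \supset A_1 \supset B_2 \supset \cdots$ with $|A_k| = \alpha |B_k|$ and $|B_{k+1}| = \beta |A_k|$. A set $S$ is \emph{$\alpha$-winning} if, for every $\beta$, Alice can force the common point of these intervals into $S$. It is \emph{winning} if it is $\alpha$-winning for some $\alpha$.

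The \emph{absolute game} on $M$ has one parameter $\beta \in (0,1/3)$. Bob chooses a closed ball $B_1$ of $M$, of radius $r_1$. Given $B_k$, Alice deletes a closed ball of radius at most $\beta r_k$. Bob must then choose a ball $B_{k+1} \subset B_k$ that misses the deleted ball and has radius $r_{k+1} \in [\beta r_k, r_k]$. Alice wins if Bob cannot move, if $r_k \not\to 0$, or if the point of $\bigcap B_k$ lies in $S$. The set $S$ is \emph{absolute winning} if Alice has a winning strategy for every $\beta$. We use the following facts; see \cite{Mc}, and \cite{BHNS,Ji} for metric spaces.

\begin{thm} \label{thm:game}
Supersets, co-countable subsets, and countable intersections of absolute winning sets are absolute winning. An absolute winning subset of $[0,1]$ is $\alpha$-winning for all $\alpha < 1/2$, has full Hausdorff dimension, and remains absolute winning under quasisymmetric homeomorphisms.
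\end{thm}

\section{Proofs of Preliminary Results} \label{sec:prelim}

\subsection{Notation}
In case (R), let $\hM$ be the Riemann sphere and let $d = \deg f$. In case (I), let $d=2$, and extend $f$ to a map of the same kind on a compact interval $\hM$ that contains $M$ in its interior and whose endpoints are fixed. Preimages, boundaries, and balls $B(x,r)$ are taken in $\hM$; only the balls of the game are subsets of $M$. Let $\Crit$ be the set of critical points in $\hM$, and let $b = \#\Crit$.

A point $x$ is \emph{recurrent} if it lies in its limit set $\omega(x)$. We use the standard fact that a recurrent point of $f$ is recurrent for every iterate of $f$. The \emph{first visit} of $x$ to a set $T$ is the first of the points $x, fx, f^2x, \dots$ that lies in $T$, if there is one.

A \emph{domain} is a nonempty connected open set, containing no endpoint of $\hM$ in case (I). We write $|E|$ for the diameter of $E$. For a subset $E$ of a domain $G$, put
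\[
e(E,G) := |E| / \dist(E, \partial G).
\]
A \emph{chain} is a sequence of domains $G_0, \dots, G_n$ in which each $G_j$ is a component of $f^{-1}(G_{j+1})$. We call $G_0$ a \emph{pullback} of $G_n$ of \emph{depth} $n \geq 0$. The \emph{criticality} of the chain is the number of $j<n$ for which $G_j$ meets $\Crit$. A domain is \emph{$\epsilon$-small} if all its pullbacks, itself included, have diameter less than $\epsilon$. A domain $T$ is \emph{nice} if $f^n(\partial T) \cap T = \emptyset$ for all $n \geq 1$.

We record some elementary properties.
\begin{enumerate}[label=(\roman*)]
\item \label{obs:nice} Let $T$ be nice. Each pullback of $T$ is contained in $T$ or disjoint from it. Consider a chain $G_0, \dots, G_n = T$. If $G_0, \dots, G_{n-1}$ miss $T$, we call $G_0$ an \emph{entry domain}; then $G_0, \dots, G_n$ are pairwise disjoint. Every pullback of $T$ lies in an entry domain. If $n \geq 1$, $G_0 \subset T$, and $G_1$ is an entry domain, we call $G_0$ a \emph{return domain}. The return domains partition the set of points of $T$ that return to $T$.
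\item \label{obs:sat} Let $T$ be nice and let $B \subset T$ be open. The \emph{saturation} $B^*$ of $B$ in $T$ is the union of $B$ and all return domains that meet $B$. No return domain meets $\partial B^*$, so $f^n(\partial B^*) \cap T = \emptyset$ for all $n \geq 1$.
\item \label{obs:degree} Suppose that a chain ends with a ball, has criticality at most $N$, and has members of sufficiently small diameter. Each member contains at most one critical point and at most one critical value. So in case (R) the members are simply connected and $f^n \colon G_0 \to G_n$ has degree at most $d^N$. In case (I) this map has at most $d^N$ intervals of monotonicity.
\item \label{obs:finite} Fix finitely many domains, contained in case (R) in balls $B(z,r_*)$ with $z \in M$. A pairwise disjoint family of their pullbacks has only finitely many members larger than any given positive diameter. This follows from disjointness in case (I) and from shrinking in case (R).
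\item Let $c \in \hM$ have order $\ell$, where $\ell=1$ if $c \notin \Crit$. For a set $E$ in a small neighborhood of $c$, put $m(E) = \sup_{x \in E} \dist(x,c)$. The local form of $f$ gives a constant $C_1$ such that
\begin{equation} \label{eq:local}
C_1^{-1} |E| \, m(E)^{\ell-1} \leq |f(E)| \leq C_1 |E| \, m(E)^{\ell-1},
\end{equation}
where for the lower bound $E$ is assumed connected.
\end{enumerate}

\subsection{Technical results}
We need four classical facts about interval maps. For (a)--(c) see \cite[Chapter IV, Theorems A, B, 3.1 and 5.1]{MS}; part (d) is from \cite{Ma2}. Here \emph{repelling} means that the multiplier has modulus greater than one. A compact forward invariant set is \emph{expanding} if $|(f^N)'|>1$ on it for some $N$.

\begin{thm} \label{thm:classical}
In case \textup{(I)} the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The periods of the nonrepelling periodic points are bounded.
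\item If $J$ is an open interval with $\inf_n |f^n J| = 0$, then every point of $J$ converges to a periodic orbit.
\item If $f^n$ is a diffeomorphism on an interval $G$, and $E \subset G$ is an interval with $e(f^nE, f^nG) \leq 1/2$ and $\sum_{j<n} |f^j E| \leq 2|\hM|$, then the distortion of $f^n$ on $E$ is bounded by a constant depending only on $f$.
\item A compact forward invariant set containing no critical points and no nonrepelling periodic points is expanding.
\end{enumerate}
\end{thm}

\begin{lem}[Small domains have small pullbacks] \label{lem:small}
In case \textup{(I)} let $Q \subset \hM$ be a compact set without periodic points, and in case \textup{(R)} let $Q = M$. Then $Q$ has a neighborhood in which, for each $\epsilon>0$, all domains of sufficiently small diameter are $\epsilon$-small.
\end{lem}
\begin{proof}
In case (R) take the $r_*/2$-neighborhood of $M$. Pullbacks of large depth are small by hypothesis, and those of bounded depth are small because $f$ is finite-to-one.

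In case (I), Theorem \ref{thm:classical}(a) gives a compact neighborhood $Q'$ of $Q$ containing no nonrepelling periodic point. If the assertion fails in $Q'$, then by compactness there are an open interval $J$ and times $n_k$ with $f^{n_k}J \subset Q'$ and $|f^{n_k}J| \to 0$. Necessarily $n_k \to \infty$. By Theorem \ref{thm:classical}(b) each point of $J$ converges to a periodic orbit. Since $|f^{n_k}J| \to 0$, this orbit is the same for all points of $J$, and it meets $Q'$. Only countably many points converge to a repelling orbit, so we have a contradiction.
\end{proof}

\begin{lem}[Nice intervals] \label{lem:niceint}
In case \textup{(I)}, let $y \in \hM$ be nonperiodic. The points that converge to a periodic orbit and never hit $y$ are dense in $\hM$. Consequently $y$ lies in arbitrarily short nice intervals.
\end{lem}
\begin{proof}
Let $J$ be an open interval. Only countably many of its points hit $y$. If the iterates of $J$ are pairwise disjoint, apply Theorem \ref{thm:classical}(b). Otherwise, for some $n \geq 0$ and $p \geq 1$ the set $L = \bigcup_{k \geq 0} f^{n+kp}J$ is an interval with $f^pL \subset L$. If $L$ contains finitely many periodic points, then every orbit in $\overline{L}$ converges to a periodic orbit, by Coppel's theorem \cite{Co} applied to an iterate of $f^p$. If $L$ contains infinitely many, choose one that is not in the orbit of $y$, and take a point of $J$ that is mapped to it.

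For the last assertion, choose two such points $u<y<v$ close to $y$. Remove their orbit closures from $\hM$ and take the component containing $y$.
\end{proof}

\begin{lem}[Pulling back space] \label{lem:space}
For each $\epsilon>0$ there is $\delta(\epsilon) \in (0,\min\{\epsilon,1\})$ with the following property. Let $G_0, \dots, G_n$ be a chain of criticality at most $b+1$ with all $|G_j| \leq \delta(\epsilon)$. Let $E_j \subset G_j$ be connected sets with $f(E_j) \subset E_{j+1}$, and in case \textup{(I)} assume that $E_1, \dots, E_n$ are pairwise disjoint. If $e(E_n,G_n) \leq \delta(\epsilon)$, then $e(E_0,G_0) < \epsilon$.
\end{lem}
\begin{proof}
Write $\delta$ for $\delta(\epsilon)$.

\textit{Case} (R). Fix $x \in E_0$. Let $D$ be the largest ball in $G_n$ centered at $f^nx$, and let $D_0 \subset G_0$ be its pullback containing $x$. By \ref{obs:degree}, $f^n \colon D_0 \to D$ has degree at most $d^{b+1}$ and at most $b+1$ critical values. So $D$ contains a round annulus that surrounds $E_n$, avoids these values, and has modulus tending to infinity as $\delta \to 0$. It lifts to an annulus in $D_0$ that separates $E_0$ from $\partial D_0$, with modulus smaller by a factor of at most $d^{b+1}$. Since $D_0$ has small diameter, $e(E_0,D_0) \to 0$ as $\delta \to 0$.

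\textit{Case} (I). For $G=(u,v)$ put $\rho_G(x) = (x-u)^{-1} + (v-x)^{-1}$ and $h(E,G) = \int_E \rho_G$. Then $\log(1+e(E,G)) \leq h(E,G) \leq 2e(E,G)$. If $\phi$ is a fixed $C^2$ diffeomorphism of a compact interval containing $G$, Taylor's formula gives
\begin{align*}
\frac{\phi'(x)}{\phi(x)-\phi(u)} &= \frac{1}{x-u} + \frac{\phi''(x)}{2\phi'(x)} + o(1), \\
\frac{\phi'(x)}{\phi(v)-\phi(x)} &= \frac{1}{v-x} - \frac{\phi''(x)}{2\phi'(x)} + o(1),
\end{align*}
uniformly as $|G| \to 0$. Adding and integrating, $\phi$ changes $h(E,G)$ by $o(1)|E|$. The map $t \mapsto t^\ell$ has negative Schwarzian derivative on $(0,\infty)$, so it does not decrease $h$. Hence, when $G_j$ contains no critical point,
\[
h(E_j,G_j) \leq h(E_{j+1},G_{j+1}) + \sigma(\delta) |E_j|,
\]
where $\sigma(\delta) \to 0$ as $\delta \to 0$. These errors add up to at most $2\sigma(\delta)|\hM|$.

Now suppose that $G_j$ contains a critical point of order $\ell$. Let $u$ be either endpoint of $G_j$, and let $H$ be the convex hull of $E_j \cup \{u\}$. Since $m(E_j) \geq |E_j|/2$, we have $m(H)/m(E_j) \leq 3|H|/|E_j|$. As $f(u) \in \partial G_{j+1}$, \eqref{eq:local} gives
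\[
\big( |E_j| / |H| \big)^\ell \leq 3^{\ell-1} C_1^2 \, |f(E_j)| / |f(H)| \leq 3^{\ell-1} C_1^2 \, e(E_{j+1},G_{j+1}).
\]
Thus $e(E_j,G_j)$ is small whenever $e(E_{j+1},G_{j+1})$ is small. There are at most $b+1$ steps of this kind, and the lemma follows.
\end{proof}

\begin{lem}[Pullbacks near an invariant set] \label{lem:shield}
Let $y$ be a nonperiodic point, lying in $M$ in case \textup{(R)}. Let $X \subset \hM$ be compact with $f(X) \subset X$ and $y \notin X$. For each $\epsilon>0$ there is a domain $U \ni y$ such that every pullback $W$ of $U$ satisfies
\[
|W| \leq \epsilon \dist(W,X).
\]
\end{lem}
\begin{proof}
Let $\delta = \delta(\epsilon)$. Let $T$ be a ball about $y$ that misses $X$ and lies in the neighborhood given by Lemma \ref{lem:small}. Write $T_s = \{ x \in T \colon \dist(x,\partial T) \geq s \}$. Choose $\eta \in (0,\delta)$ so that $T_{3\eta}$ contains $y$ and the first visits of the critical points to $T$. Choose $\eta' \in (0,\eta)$ so that all domains in $T$ of diameter at most $3\eta'$ are $\eta$-small. Let $U \ni y$ be a $\delta\eta'$-small domain. In case (I) take $U$ nice, by Lemma \ref{lem:niceint}; by \ref{obs:nice} we may then assume that $W$ is an entry domain, so that its chain is pairwise disjoint.

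Let $W = W_0, \dots, W_n = U$ be the chain of $W$, and let $k$ be the least index for which $W_k$ meets $T_{2\eta}$. Let $G_k \subset T$ be the $\eta'$-neighborhood of $W_k$, and let $G_0, \dots, G_k$ be the chain with $G_j \supset W_j$. All its members have diameter less than $\eta$. By the choice of $k$, therefore, $G_j$ misses $T_{3\eta}$ for $j<k$.

Suppose that a critical point $c$ lies in both $G_i$ and $G_j$, where $i<j \leq k$. Its first visit to $T$ occurs at a time $m \leq k-j$. Then $f^mc \in G_{i+m} \cap T_{3\eta}$ with $i+m<k$, which is impossible. So the chain has criticality at most $b$. Since $e(W_k,G_k) \leq \delta$, Lemma \ref{lem:space} gives $e(W,G_0)<\epsilon$. Finally, $G_0$ misses $X$ because $f^kG_0 \subset T$.
\end{proof}

\begin{lem}[Constructing nice domains] \label{lem:growth}
Let $B = B(p,r)$ and $B' = B(p,2r)$ be domains. Suppose that $|W_0| \leq r$ for every chain $W_0, \dots, W_m$ with $m \geq 1$ such that
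\begin{equation} \label{eq:chains}
\begin{gathered}
B \subset W_m \subset B', \qquad W_0 \cap B' \neq \emptyset, \\
W_1, \dots, W_m \text{ are pairwise disjoint}.
\end{gathered}
\end{equation}
Then there is a nice domain $T$ with $B \subset T \subset B'$.
\end{lem}
\begin{proof}
Let $U_n = \bigcup_{j=0}^n f^{-j}B$, and let $T_n$ be its component containing $B$. The union $T$ of the $T_n$ is a component of the backward invariant open set $\bigcup U_n$, so it is nice. We prove $T_n \subset B'$ by induction, starting from $T_0=B$.

The set $T_n$ is the union of $B$ and the components of $f^{-1}(U_{n-1})$ that meet $B$. Let $W_0$ be such a component. For $j = 1, 2, \dots$, let $W_j$ be the component of $U_{n-j}$ containing $f^jW_0$, and stop at the first index $m$ for which $W_m$ meets $B$. Then $W_0, \dots, W_m$ is a chain and $W_m = T_{n-m} \subset B'$. Suppose that $W_i$ meets $W_j$ with $1 \leq i<j \leq m$. Then $W_{i+m-j}$ meets $W_m$, and it contains $W_m$ because the sets $U_k$ increase. This contradicts the choice of $m$. So \eqref{eq:chains} holds, $|W_0| \leq r$, and $W_0 \subset B'$.
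\end{proof}

\section{Couples} \label{sec:couples}

\begin{defn}[$\epsilon$-couples] \label{def:couple}
Let $\Crit_0 \subset \Crit$. An \emph{$\epsilon$-couple modulo $\Crit_0$} is a pair $(T,V)$, where $T$ is an $\epsilon$-small domain and $V \subset T$ is open, such that:
\begin{enumerate}[label=(C\arabic*)]
\item \label{C1} $V$ has at most $b+1$ components, and $e(V',T)<\epsilon$ for each component $V'$;
\item \label{C2} $f^n(\partial V) \cap T = \emptyset$ for all $n \geq 1$;
\item \label{C3} if $c \in \Crit \setminus \Crit_0$ visits $T$, then its first visit lies in $V$.
\end{enumerate}
\end{defn}

\begin{prop}[A criterion for winning] \label{prop:criterion}
Let $y \in M$ and $\Crit_0 \subset \Crit$, and suppose that $\E(c)$ is absolute winning for every $c \in \Crit_0$. Suppose also that for each $\epsilon>0$ there is an $\epsilon$-couple $(T,V)$ modulo $\Crit_0$ such that $V$ meets the orbit of $y$. Then $\E(y)$ is absolute winning.
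\end{prop}
\begin{proof}
For $\rho>0$, let $X_\rho$ be the set of points of $M$ whose orbits stay at distance at least $\rho$ from $\Crit_0$. (If $\Crit_0$ is empty, then $X_\rho = M$.) We have
\[
\E(y) \supset \bigcap_{c \in \Crit_0} \E(c) \cap \bigcap_{i \geq 1} \big( \E(y) \cup (M \setminus X_{1/i}) \big).
\]
So it suffices to fix $\rho$ and show that $\E(y) \cup (M \setminus X_\rho)$ is absolute winning. Let $\beta$ and Bob's first radius $r_1$ be given, and put $N = (b+1)d^b$. Alice chooses a couple $(T,V)$ as in the hypothesis, with $\epsilon$ small enough for \ref{obs:degree} and \ref{obs:finite} to apply and with
\[
\epsilon < \min \big\{ \rho, \ \beta^{N+1} r_1, \ \tfrac12 \delta( \beta^{N+1}/2 ) \big\}.
\]
For each component $V'$ of $V$, fix a ball $D(V')$ with $V' \subset D(V') \subset T$ and $e(V',D(V'))<2\epsilon$.

\textit{Obstacles.} Suppose that $x \in X_\rho$ first visits $V$ at time $n \geq 0$, in the component $V'$. Let $W_0, \dots, W_n = V'$ and $G_0, \dots, G_n = D(V')$ be the chains along the orbit of $x$. We call $W = W_0$ an \emph{obstacle} of depth $n$, and we write $\widehat W = G_0$.

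For $j<n$ the domain $G_j$ misses $\partial V$, by \ref{C2}, and contains $f^jx \notin V$. Therefore
\begin{equation} \label{eq:missV}
G_j \cap V = \emptyset \qquad (0 \leq j < n).
\end{equation}
It follows that $W_0, \dots, W_n$ are pairwise disjoint, that distinct obstacles are disjoint, and that
\begin{equation} \label{eq:separate}
\widehat W \text{ misses every obstacle of depth less than } n.
\end{equation}
No $G_j$ meets $\Crit_0$, because $\epsilon<\rho$. Suppose that another critical point $c$ lies in both $G_i$ and $G_j$, where $i<j$. Its first visit to $T$ occurs at a time $m \leq n-j$. By \ref{C3}, $G_{i+m}$ meets $V$, contrary to \eqref{eq:missV}. So the chain $G_0, \dots, G_n$ has criticality at most $b$, and Lemma \ref{lem:space} gives
\begin{equation} \label{eq:deep}
e(W, \widehat W) < \beta^{N+1}/2.
\end{equation}

We claim that a closed ball of radius $r$ meets at most $N$ obstacles of diameter greater than $\beta^{N+1}r$. By \eqref{eq:deep}, the ball is contained in $\widehat W$ for each such obstacle $W$. By \eqref{eq:separate}, all these obstacles have the same depth. Those that are mapped into the same component $V'$ therefore have the same $\widehat W$, and by \ref{obs:degree} there are at most $d^b$ of them. This proves the claim.

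\textit{Alice's strategy.} At turn $k$, Alice selects an obstacle $W$ of largest diameter among those that meet $B_k$; this is possible by \ref{obs:finite}. She deletes a ball of radius $|W|$ centered at a point of $W \cap M$. If no obstacle meets $B_k$, she plays arbitrarily.

Suppose that this move is illegal for the first time at turn $k$, so that $|W|>\beta r_k$. Since $|W|<\beta^{N+1}r_1$, we have $k>N$. At each of the preceding $N$ turns Alice removed an obstacle at least as large as $W$. Together with $W$, these are $N+1$ distinct obstacles that meet $B_{k-N}$ and have diameter greater than $\beta r_k \geq \beta^{N+1}r_{k-N}$. This contradicts the claim.

So the strategy is legal, and every obstacle that meets $B_k$ has diameter at most $\beta r_k$. If the balls shrink to a point $x$, then $x$ lies in no obstacle. Hence either $x \notin X_\rho$ or the orbit of $x$ misses $V$. In the latter case its orbit closure misses $V$ too, and so cannot contain $y$.
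\end{proof}

\section{Targets outside infinite minimal sets (Theorem \ref{thm:nonminimal})} \label{sec:nonminimal}

\subsection{Nonrecurrent targets} \label{subsec:nonrec}
Let $y \in M$ be nonrecurrent, so that $y \notin X := \overline{\{f^ny\}_{n \geq 1}}$. Fix a small $\epsilon>0$ and let $\delta = \delta(\epsilon)$. We construct a couple modulo $\emptyset$ in three steps.

\textit{Step 1: a nice domain about $y$.} Let $r$ be small, and consider a chain as in \eqref{eq:chains} with $p=y$. By Lemma \ref{lem:small}, $W_0$ lies in a small neighborhood of $y$. Lemma \ref{lem:shield} gives $|f(W_0)| \leq o(1) \dist(f(W_0), fy)$ as $r \to 0$, uniformly in the chain. If $\ell$ is the order of $y$, then \eqref{eq:local} yields
\[
|W_0| \, m(W_0)^{\ell-1} \leq o(1) \dist(W_0,y)^\ell,
\]
so $|W_0| \leq o(1) \dist(W_0,y) \leq r$. By Lemma \ref{lem:growth}, $y$ lies in nice domains of arbitrarily small diameter. Fix one, $T_0$, that is $\delta$-small and whose closure misses $X$.

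\textit{Step 2: a nice domain with all return domains deep inside it.} The closure of $\bigcup_{n \geq 0} f^n(\partial T_0)$ is forward invariant and misses $T_0$. By Lemma \ref{lem:shield}, there is a domain $U \ni y$ whose pullbacks $P$ all satisfy $|P| \leq \delta \dist(P, \partial T_0)$.

Let $T$ be the saturation of $B(y,\tau)$ in $T_0$. No return domain of $T_0$ has $y$ in its closure, because $X$ misses $\overline{T_0}$. By \ref{obs:finite}, $|T| \to 0$ as $\tau \to 0$, so we may arrange that $T \subset U$. By \ref{obs:sat}, $T$ is nice.

Let $R$ be a return domain of $T$. It lies in a return domain $R_0$ of $T_0$, and $R_0 \subset T$ by construction. Let $s$ be the depth of $R_0$. The points of $R$ do not return to $T$ before time $s$, so $f^sR$ lies in a pullback of $U$. Hence $e(f^sR,T_0) \leq \delta$. Apply Lemma \ref{lem:space} to the chain of $R_0$, with $E_j = f^jR$; its hypotheses hold by \ref{obs:nice}. We obtain
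\begin{equation} \label{eq:returns}
e(R,T) \leq e(R,R_0) < \epsilon.
\end{equation}

\textit{Step 3: the set $V$.} Let $F$ consist of $y$ and the first visits of the critical points to $T$. For $p \in F$, put $\rho_p = \dist(p,\partial T)$ and let $V_p$ be the saturation of $B(p,\epsilon \rho_p)$ in $T$. By \eqref{eq:returns}, $V_p \subset B(p,3\epsilon \rho_p)$. Let $V = \bigcup_{p \in F} V_p$. If $V_p$ meets $V_q$, then $\rho_p/\rho_q \in [1/2,2]$. As $\#F \leq b+1$, each component $V'$ of $V$ satisfies $e(V',T)<C\epsilon$, where $C \geq 1$ depends only on $b$. Condition \ref{C2} follows from \ref{obs:sat}, and \ref{C3} holds by the choice of $F$.

Thus $(T,V)$ is a $C\epsilon$-couple modulo $\emptyset$ with $y \in V$. By Proposition \ref{prop:criterion}, $\E(y)$ is absolute winning.

\subsection{Periodic targets} \label{subsec:periodic}
Let $y$ be a periodic point of period $p$ that is not attracting, and let $O$ be its orbit. Then $O$ contains no critical point, so $f|_M$ has a local inverse $h$ near $O$ that permutes $O$.

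The $h$-orbits that start close enough to $O$ remain as close to $O$ as we wish. In case (R) this follows from Lemma \ref{lem:small}. In case (I), $f^{2p}$ is increasing near $y$ and neither side of $y$ is attracted. So there are points $u<y<v$ arbitrarily near $y$ with $f^{2p}u \leq u$ and $f^{2p}v \geq v$, and then $h^{2p}[u,v] \subset [u,v]$. (If $y$ is an endpoint of $M$, use one side only.)

The finite set $Y = (M \cap f^{-1}O) \setminus O$ consists of nonrecurrent points. Suppose that $x \in \bigcap_{z \in Y} \E(z)$ and $x \notin \E(y)$. The orbit of $x$ stays away from $Y$, so $f^{j-1}x = h(f^jx)$ whenever $f^jx$ is close enough to $O$. Going backward from points $f^nx$ arbitrarily near $y$, we find that $x$ is arbitrarily near $O$, that is, $x \in O$. Hence
\[
\E(y) \supset \bigcap_{z \in Y} \E(z) \setminus O,
\]
and $\E(y)$ is absolute winning by \S\ref{subsec:nonrec} and Theorem \ref{thm:game}.

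\subsection{Recurrent targets}
If $z \in \omega(y)$, then $\E(z) \subset \E(y)$. In view of \S\ref{subsec:nonrec} and \S\ref{subsec:periodic}, the next lemma therefore completes the proof of Theorem \ref{thm:nonminimal}.

\begin{lem} \label{lem:omega}
Let $y \in M$ be recurrent and nonperiodic. If $\omega(y)$ is not a totally disconnected minimal set, then it contains a nonrecurrent point or a periodic point that is not attracting.
\end{lem}
\begin{proof}
First suppose that $\omega(y)$ is totally disconnected and not minimal. It then contains a nonempty compact invariant set $X$ with $y \notin X$. Let $U \ni y$ be a relatively open and closed subset of $\omega(y)$ that misses $X$. The orbit of $y$ accumulates on $X$, so it makes arbitrarily long excursions from $U$. The starting points of these excursions accumulate on a point of $U$ that never returns to $U$.

Now suppose that $\omega(y)$ contains a nondegenerate continuum $K$. In case (I), Lemma \ref{lem:niceint} gives an interior point $z$ of $K$ that converges to a periodic orbit. If $z$ is not periodic, it is nonrecurrent. If it is periodic, it is not attracting, because the orbit of $y$ accumulates on it from both sides.

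In case (R) we adapt an argument of Ma\~n\'e \cite{Ma1}. By shrinking, for each $\eta>0$ there is $n(\eta)$ such that $|f^nL| \geq r_*$ for all $n \geq n(\eta)$ and all continua $L \subset M$ with $|L| \geq \eta$. Let $g = f^{n(r_*/4)}$, and let $U$ be a ball of radius $r_*/8$ centered on $K$. A continuum of diameter at least $r_*$ has a point at distance at least $r_*/2$ from the center of $U$. It therefore has a subcontinuum of diameter at least $r_*/4$ that misses $U$. Starting from a nondegenerate continuum $K_0 \subset K \cap U$, we obtain $k \geq 1$ and continua $L_1 \subset g^kK_0$ and $L_{i+1} \subset g(L_i)$, all missing $U$. By compactness, some point of $K_0$ has a $g$-orbit that eventually stays outside $U$. This point is nonrecurrent.
\end{proof}

\section{Targets in infinite minimal sets (Theorem \ref{thm:minimal})} \label{sec:minimal}

Let $\Omega \subset M$ be an infinite minimal set. It has no isolated points and no periodic points, and all its points are recurrent.

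\subsection{Proof of part (a)} \label{subsec:expanding}
Suppose that $\Omega \cap \Crit = \emptyset$. Then $\Omega$ is expanding. In case (I) this is Theorem \ref{thm:classical}(d). In case (R), the pullbacks of small balls along $\Omega$ are univalent by Lemma \ref{lem:small} and they shrink, so the Schwarz lemma applies. We use two standard consequences of expansion: there is $r_0 \in (0,|\Omega|)$ such that
\begin{itemize}
\item any two distinct orbits in $\Omega$ are at some time more than $r_0$ apart;
\item for $p \in \Omega$ and $n \geq 1$, on the ball $B(p, r_0/|(f^n)'(p)|)$ the map $f^n$ multiplies distances by $|(f^n)'(p)|$, up to a factor of two.
\end{itemize}

Suppose that $\Omega$ is uniformly perfect with constant $\kappa$. Take an iterate $g$ of $f$ with $|g'| \geq 100/\kappa$ on $\Omega$, and fix $p_1 \in \Omega$. Given $p_n \in \Omega$, put $s_n = r_0/|(g^n)'(p_n)|$ and choose $p' \in \Omega$ with $\kappa s_n/2 \leq \dist(p_n,p') \leq s_n/2$. The images of $p_n$ and $p'$ under $g^n$ are at least $\kappa r_0/4$ apart. So we may choose $p_{n+1} \in \{p_n,p'\}$ with $\dist(g^np_{n+1},p_1) \geq \kappa r_0/8$.

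Since $s_{n+1} \leq \kappa s_n/50$, the points $p_n$ converge to some $x \in \Omega$ with $\dist(x,p_n)<s_n$ for all $n$. Thus $\dist(x,p_1) < \kappa r_0/100$, whereas
\[
\dist(g^nx,p_1) \geq \kappa r_0/8 - \kappa r_0/25 \qquad (n \geq 1).
\]
So $x$ is not recurrent, a contradiction.

\subsection{Proof of part (b)}
Let $\Crit_0$ be the set of critical points outside $\Omega$ whose orbit closure meets $\Omega$. Such a point $c$ lies in no minimal set, finite or infinite. In case (R) it lies in $M$, since an orbit in the Fatou set can accumulate on $M$ only at a parabolic cycle. The set $\E(c)$ is absolute winning, by Theorem \ref{thm:nonminimal} if $c \in M$ and trivially otherwise. By Proposition \ref{prop:criterion}, it remains to construct couples modulo $\Crit_0$ with $V \cap \Omega \neq \emptyset$.

The set $\Omega$ is perfect but not uniformly perfect. Hence for every $K>1$ there are $p \in \Omega$ and $0<s<K^{-2}$ such that
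\[
\Lambda := \Omega \cap B(p,Ks) \quad \text{satisfies} \quad \max_{x \in \Lambda} \dist(x,p) = s.
\]
Thus $\Lambda$ is compact and $s \leq |\Lambda| \leq 2s$. Write $D_t = B(p,ts)$, and fix $\epsilon \in (0,1/4)$.

\begin{claim}
There is $t \geq 2/\epsilon$ such that, for all sufficiently large $K$, the following holds. Every chain $W_0, \dots, W_n$ with $n \geq 1$ that satisfies \eqref{eq:chains} for $B=D_t$ and $B'=D_{2t}$ has $|W_0| \leq \epsilon ts$.
\end{claim}

We first show how the claim finishes the proof. Lemma \ref{lem:growth} gives a nice domain $T$ with $D_t \subset T \subset D_{2t}$, and $T$ is $\epsilon$-small if $K$ is large. By \ref{obs:nice} and the claim, its return domains have diameter at most $\epsilon ts$. Let $V$ be the saturation of $D_2$ in $T$. Then $V$ is connected and $V \subset D_{2\epsilon t}$, so $e(V,T)<8\epsilon$. Condition \ref{C2} holds by \ref{obs:sat}. The first visit to $T$ of a critical point in $\Omega$ lies in $\Lambda \subset V$. For large $K$, critical points outside $\Omega \cup \Crit_0$ never visit $D_K$. Thus $(T,V)$ is an $8\epsilon$-couple modulo $\Crit_0$, as required.

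\begin{proof}[Proof of the claim]
Let $G_0, \dots, G_n = D_K$ be the chain with $G_j \supset W_j$. By Lemma \ref{lem:small}, its members are uniformly small when $K$ is large. The critical points they contain lie in $\Omega \cup \Crit_0$.

For each $c \in \Crit_0$, let $U_c$ be given by Lemma \ref{lem:shield} with $X = \Omega$ and with $\epsilon/2$ in place of $\epsilon$. These domains do not depend on $K$. If some $G_j$ contains a point $c \in \Crit_0$, then $G_j \subset U_c$, and $W_0$ lies in a pullback of $U_c$. In that case $|W_0| \leq \frac{\epsilon}{2} \dist(W_0,p) \leq \epsilon ts$.

We may therefore assume that all critical points in the chain belong to $\Omega$. The critical values of $f^{n-j} \colon G_j \to D_K$ then lie in $\Lambda \subset D_t$. It follows that the preimage of $W_n$ in $G_j$ is connected. In case (I), two components would be separated by a turning point with value outside $W_n$. In case (R), the map is an unbranched covering over the annulus $D_K \setminus \overline{D_1}$, so the preimage of $D_t$ is connected; and each component of the preimage of $W_n$ meets it. This preimage is thus $W_j$, and so
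\[
G_j \cap \Omega \subset W_j \qquad (0 \leq j \leq n).
\]
Since $W_1, \dots, W_n$ are disjoint, the chain $G_0, \dots, G_n$ has criticality at most $b+1$. Also $e(W_n,G_n) \leq 4t/(K-2t)$. For large $K$, Lemma \ref{lem:space} gives
\begin{equation} \label{eq:allj}
e(W_j,G_j) < \epsilon/3 \qquad (0 \leq j \leq n).
\end{equation}

\textit{Case 1: $\Lambda \not\subset G_0$.} As $W_0$ meets $D_{2t}$, we have $\dist(W_0,\partial G_0) \leq 3ts$. So \eqref{eq:allj} gives $|W_0| \leq \epsilon ts$.

\textit{Case 2: $\Lambda \subset G_0$.} Then $\Lambda \subset W_0$ and $f^n\Lambda \subset \Lambda$. The points of $\Lambda$ are recurrent for $f^n$, so in fact $f^n\Lambda = \Lambda$. All iterates of $\Lambda$ have small diameter, since they lie in the domains $G_j$. By the first property listed in \S\ref{subsec:expanding}, $\Omega$ must contain a critical point. By minimality $\Omega = \bigcup_{j<n} f^j\Lambda$, so some $f^j\Lambda$ with $j<n$ contains a critical point.

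Consider the ratios $\tau_j = |f^jW_0| / |f^j\Lambda|$. Along any stretch of the chain without critical points, $\tau_j$ changes by a factor bounded in terms of $f$. This follows from \eqref{eq:allj}, using Theorem \ref{thm:classical}(c) in case (I) and the Koebe distortion theorem in case (R). If $G_j$ contains a critical point $c$, of order $\ell \geq 2$, then \eqref{eq:local} gives
\[
\tau_{j+1} \geq C_1^{-2} \, \tau_j \bigg( \frac{m(f^jW_0)}{m(f^j\Lambda)} \bigg)^{\ell-1}.
\]
The fraction is always at least $1$, and it is at least $\tau_j/2$ when $c \in f^j\Lambda$. There are at most $b+1$ critical steps, and at least one is of the latter kind. Hence $\tau_0^2 \leq C_2 \tau_n$, where $C_2$ depends only on $f$. Since $\tau_n \leq |D_{2t}|/|\Lambda| \leq 4t$, we conclude that
\[
|W_0| = \tau_0 |\Lambda| \leq 4 \sqrt{C_2 t} \, s.
\]
This is at most $\epsilon ts$ provided that $t \geq 16C_2/\epsilon^2$.
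\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:logistic}} \label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Sufficiency follows from Theorems \ref{thm:nonminimal} and \ref{thm:minimal}(b). A uniformly perfect minimal set contains a critical point by Theorem \ref{thm:minimal}(a), and it is a Cantor set by Lemma \ref{lem:omega}.

For necessity, note that in both exceptional cases $\E(y)$ misses a uniformly perfect set $Z \subset M$. If $y$ is attracting, take a closed interval in its basin. Otherwise take the minimal set containing $y$. Let $\kappa$ be the constant of $Z$, and let $\beta<\kappa/8$. Bob starts with a small ball centered on $Z$. If his ball has center $p \in Z$ and radius $r$, choose $p' \in Z$ with $\kappa r/2 \leq \dist(p,p') \leq r/2$. Alice's ball cannot meet both of the balls of radius $\beta r$ about $p$ and $p'$, so Bob can play one of them. His balls shrink to a point of $Z$, and he wins.
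\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:logistic}]
We show that $f$ has no uniformly perfect minimal set. Such a set would contain $c = 1/2$, so $c$ would be recurrent and nonperiodic. We apply the decay of geometry \cite{Ly,Sh} to the last renormalization of $f$. It provides nice intervals $I_1 \supset I_2 \supset \cdots$, symmetric about $c$, such that $I_{n+1}$ is the return domain of $I_n$ containing $c$ and $\liminf |I_{n+1}|/|I_n| = 0$. In particular $|I_n| \to 0$. By Lemma \ref{lem:small} and \ref{obs:sat}, for each $\epsilon>0$ some pair $(I_n,I_{n+1})$ is an $\epsilon$-couple modulo $\emptyset$. So $\E(c)$ is absolute winning by Proposition \ref{prop:criterion}, which contradicts Theorem \ref{thm:main}.
\end{proof}

\section{The case of critical order greater than two (Theorem \ref{thm:Fib})} \label{sec:Fib}

Let $S_0=1$, $S_1=2$, and $S_{k+1} = S_k + S_{k-1}$. A unimodal map is \emph{Fibonacci} if its cutting times are the numbers $S_k$. For each $\ell>2$ the family $f(x) = 1-a|x|^\ell$ contains such a map. We regard $f$ as defined on $\mathbb{R}$. Its Schwarzian derivative is negative, so the Koebe principle holds for all diffeomorphic branches of its iterates.

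Put $d_k = f^{S_k}(0)$ and $a_k = |d_k|$, and let $z_k$ be the least positive zero of $f^{S_k}$. In this section $(u,v)$ denotes the interval between $u$ and $v$ in either order. We use the following known facts, valid for all large $k$ \cite{KN,BKNS}. The last is an instance of the real bounds \cite{Mar}.
\begin{enumerate}[label=(F\arabic*)]
\item The points $d_k$ and $d_{k+2}$ have opposite signs, and $z_k < a_{k+1} < z_{k-1}$.
\item The iterate $f^{S_k-1}$ maps an interval $(f(z_{k-1}),t_k)$ containing $1$ diffeomorphically onto $(d_{k-2},d_{k-4})$.
\item The ratios $a_{k+2}/a_k$ are bounded above by a constant less than $1$.
\end{enumerate}

\subsection{Bounded geometry}
The next estimate goes back to Keller and Nowicki \cite{KN}. We include the short derivation of the form we need. The symbol $\asymp$ hides constants independent of $k$.

\begin{lem} \label{lem:geometry}
For large $k$, the numbers $a_k$, $a_{k+1}$, $z_k$, and $a_{k+1}-z_k$ are comparable to one another.
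\end{lem}
\begin{proof}
The branch in (F2) maps $f((0,a_{k+1}))$ onto $(d_k,d_{k+2})$. By (F3) and the Koebe principle it has bounded distortion there. With $\Delta_k = |(f^{S_k-1})'(1)|$, this gives
\begin{equation} \label{eq:Fib}
\Delta_k a_{k+1}^\ell \asymp a_k, \qquad \Delta_k (a_{k+1}^\ell - z_k^\ell) \asymp a_{k+2}.
\end{equation}
The chain rule gives $\Delta_{k+2} \asymp \Delta_k a_{k+1}^{\ell-1} \Delta_{k+1}$. Putting $\nu_k = a_k/a_{k+1}>1$ and using the first relation in \eqref{eq:Fib}, we obtain $\nu_{k+2}^\ell \asymp \nu_{k+1}\nu_k$. Because $\ell>2$, the sequence $\nu_k$ is bounded. Now \eqref{eq:Fib} shows that $1-(z_k/a_{k+1})^\ell \asymp 1$, and (F1) gives $a_{k+2}<z_k<a_{k+1}$.
\end{proof}

For large $k$, let $J_k^\pm = \pm(z_k,z_{k-1})$ and $Y_k^\pm = \pm(0,a_k) \supset J_k^\pm$. Define $F = f^{S_{k-1}}$ on $J_k^\pm$. By (F1) and (F2), $f^{S_{k-1}}$ maps $Y_k^\pm$ diffeomorphically onto $(d_{k-1},d_{k+1})$. Let $\varsigma$ be the sign of $d_{k-1}$. The point $f^{S_{k-1}}(z_k)$ is a zero of $f^{S_{k-2}}$ in $Y_{k-1}^\varsigma$, so it equals $\varsigma z_{k-2}$. Hence
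\[
F(J_k^\pm) = (0, \varsigma z_{k-2}),
\]
which is the union of the intervals $J_j^\varsigma$ with $j \geq k-1$, up to a countable set. For these $j$ we have $Y_j^\varsigma \subset (d_{k-1},d_{k+1})$, so the extended branches can be composed.

Call $Q$ a \emph{basic interval of index $k$} if some branch of $F^n$, $n \geq 0$, maps $Q$ onto $J_k^\pm$. Then $F^{n+1}|_Q$ extends to a diffeomorphism onto $(d_{k-1},d_{k+1})$. By Lemma \ref{lem:geometry} and the Koebe principle, $F^{n+1}$ has uniformly bounded distortion on $Q$. Up to a countable set, $Q$ is therefore the union of its \emph{children} $Q_j$, $j \geq k-1$, where $Q_j$ is a basic interval of index $j$ and
\begin{equation} \label{eq:children}
|Q_j|/|Q| \asymp a_j/a_k.
\end{equation}
In particular there is $\gamma \in (0,1/2)$ such that $|Q_j| \leq (1-\gamma)|Q|$ and $|Q_{j+1}| \geq \gamma |Q_j|$ for all $Q$ and $j$.

\subsection{Bob's strategy}
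Fix $\alpha \in (0,1)$, and choose $m$ with $(1-\gamma)^m < \alpha\gamma/3$.

\begin{lem} \label{lem:descendant}
There is $\lambda>0$ with the following property. If $Q$ is a basic interval of sufficiently large index $k$, then every interval $A \subset Q$ with $|A| \geq \alpha\gamma|Q|$ contains a basic interval $Q'$ of index at least $k-m$ with $|Q'| \geq \lambda|Q|$.
\end{lem}
\begin{proof}
The descendants of $Q$ of the $m$-th generation have index at least $k-m$ and length less than $|A|/3$. Consider those for which the index rises by at most $R$ in each generation. By \eqref{eq:children} and (F3), we can choose $R$, independently of $Q$, so that they cover all of $Q$ except for a set of measure less than $\alpha\gamma|Q|/3$. One of them then meets the middle third of $A$, and so lies in $A$. By \eqref{eq:children} and Lemma \ref{lem:geometry}, its length is at least $\lambda|Q|$, where $\lambda$ depends only on $f$, $m$, and $R$.
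\end{proof}

Let $\beta$ be small. Bob arranges that his interval $B_n$ lies in a basic interval $Q^{(n)}$ of index $k_n$, with
\[
|B_n| \geq \gamma |Q^{(n)}| \qquad \text{and} \qquad k_{n+1} > k_n.
\]
He begins with $k_1$ large. Suppose that Alice has chosen $A_n \subset B_n$. Lemma \ref{lem:descendant} gives a basic interval $Q' \subset A_n$ of index $k' \geq k_n - m$ with $|Q'| \geq \lambda |A_n|$. By \eqref{eq:children}, its child of index $k'+m+1$ is longer than $\beta|A_n|$, provided that $\beta$ is small enough in terms of $f$ and $\alpha$. Let $j$ be the largest index with $|Q'_j|>\beta|A_n|$. Then $j>k_n$, and
\[
\beta|A_n| \geq |Q'_{j+1}| \geq \gamma|Q'_j|.
\]
Bob chooses $B_{n+1}$ inside $Q^{(n+1)} := Q'_j$, and the induction continues.

Let $x$ be the outcome of the game. For each $n$ there is a time $T_n \geq S_{k_n-1}$ such that $f^{T_n}$ maps $Q^{(n)}$ with bounded distortion onto $(0,\pm z_{k_n-2})$. Hence $f^{T_n}x \to 0$, and $x \notin \E(0)$. Moreover $|Q^{(n)}| \geq (\alpha\beta)^{n-1}|B_1|$, so $\log|(f^{T_n})'(x)| \leq Cn$ for some constant $C$. The times $T_n$ grow at least exponentially in $n$, so $x \notin \mathcal{S}_f$. Since $\alpha$ was arbitrary, neither set is winning. This proves Theorem \ref{thm:Fib}.

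\end{document}
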